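\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\hu}{\mathfrak H}
\newcommand{\un}{\mathbf 1}
\newcommand{\CC}{\mathbb C}
\newcommand{\rest}{\upharpoonright}

\title{\bf A short proof that superselection survives\\ compatible constraints.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

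\begin{abstract}
Baumg\"artel and Grundling proved that a superselection structure passes to
the physical algebra of a constrained system if its canonical endomorphisms
carry the constraints to equivalent ones. We give a short, self-contained
proof of this theorem in its full generality. The hypothesis says precisely
that the charged multiplets commute with the projection onto the solutions of
the constraints, so one only has to restrict them to its range. An example
with Majorana fermions shows that minimality can be lost in the process.
\end{abstract}

\section{Introduction}

A gauge theory carries charges, which label its superselection sectors, and
constraints, which must be imposed before its algebra is physical. One wants
to know whether the sectors are still there afterwards. Baumg\"artel and
Grundling \cite{BG} studied this question with the sectors described by a
Hilbert extension of the observables (cf.~\cite{DR,BL}) and the constraints
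imposed by the T--procedure of Grundling and Hurst \cite{GH,GL}. Their analysis
culminates in \cite[Theorem~4.17]{BG}: if the canonical endomorphisms preserve
the constraints up to equivalence, then the constrained field algebra is a
Hilbert extension of the constrained observables. Its main ingredient is an
exact criterion for a multiplet to be compatible with the constraints
\cite[Theorem~4.2]{BG}. We reprove both results here, with no additional
assumptions.

The only earlier proof known to us is the original one. It obtains the
criterion from chains of inclusions between closed left and right ideals in
two algebras, and it rests on four earlier results of constraint theory:
nontriviality for first--class constraints, the description of the Dirac
observables as relative multipliers, the characterisation of equivalent
constraints by left ideals, and the comparison of the T--procedures of an
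algebra and a subalgebra (all quoted in \cite[Sect.~3]{BG}).

We need neither these results nor the calculations with ideals. Let $Q$ project
onto the vectors annihilated by the constraints in the universal representation
of the field algebra. For a multiplet $\cH$ with endomorphism $\rho_\cH$, the
argument is
\[
\rho_\cH\hbox{ preserves the constraints}
\iff \rho_\cH(Q)=Q
\iff \cH\hbox{ commutes with }Q .
\]
Restriction to the range of $Q$ then gives the multiplets of the constrained
theory. Only textbook facts on states, approximate identities and compact
groups are assumed.

The projection is not new. Its complement is an open projection in the sense of
Akemann \cite{Ak}, and Lemma~\ref{proj} below, which we prove directly, is
essentially due to Grundling and Lled\'o \cite[Appendix]{GL}; see also
\cite{KRS}. That description is recalled in \cite[Theorems~3.5, 3.6]{BG}, but
is not used there for the two theorems above. It is also well known that the
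fixed points of $\rho_\cH$ form the commutant of $\cH$ (cf.~\cite{BJKW}), and
invariant hereditary subalgebras have been treated through their open
projections in other settings, e.g.~\cite{Pi}. Our contribution is to combine
these observations, using one projection for the fields and the observables at
once. The concluding average over the gauge group is the same as in \cite{BG}.

Sects.~2 and~3 fix the notions we need from superselection and constraint
theory. The theorems are in Sect.~4 and an example is in Sect.~5. Two proofs
are postponed to Sect.~6.

\section{Basic notions of superselection}

Throughout, $\cF$ is a unital C*--algebra, $\alpha$ is a pointwise
norm--continuous action of a compact group $\cG$ on $\cF$, and $\cA$ is its
fixed point algebra. The centre of $\cA$ is arbitrary.

An {\bf algebraic Hilbert space} $\cH\subset\cF$ is the span of elements
$\Phi_1,\dots,\Phi_d$, called an orthonormal basis, which satisfy
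\begin{equation}\label{cuntz}
\Phi_i^*\Phi_j=\delta_{ij}\un ,\qquad \sum_j\Phi_j\Phi_j^*=\un .
\end{equation}
It defines a unital *--endomorphism
\begin{equation}\label{rho}
\rho_\cH(X):=\sum_j\Phi_jX\Phi_j^*,\qquad\hbox{for which}\qquad
\Phi_jX=\rho_\cH(X)\Phi_j .
\end{equation}
This does not depend on the orthonormal basis. So if $\cH$ is
$\cG$--invariant, then $\rho_\cH$ commutes with $\alpha$ and preserves $\cA$.
Its restriction to $\cA$ is called a {\bf canonical endomorphism}. When $\cF$
acts on a Hilbert space, (\ref{rho}) extends $\rho_\cH$ to a strongly
continuous endomorphism of all bounded operators, denoted by the same symbol.

\begin{defi}
$\{\cF,\cG\}$ is a {\bf Hilbert extension} of $\cA$ if every class
$\gamma\in\widehat\cG$ of irreducible representations is carried by some
$\cG$--invariant algebraic Hilbert space $\cH_\gamma\subset\cF$.
\end{defi}

For a Hilbert extension we fix any choice of the $\cH_\gamma$ and write
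$\rho_\gamma:=\rho_{\cH_\gamma}$.

\section{Quantum constraints and their null space}

A {\bf constraint set} is a subset $\cC=\cC^*$ of $\cF$. It is
{\bf first--class} if $\un$ does not belong to the C*--algebra ${\rm C}^*(\cC)$
which it generates.

\begin{defi}
Let $\cB\subseteq\cF$ be a C*--subalgebra containing $\un$ and $\cC$. The
{\bf T--procedure} assigns to it
\begin{align*}
\cN_\cB&:=\overline{\rm span}\,(\cB\cC), &
\cD_\cB&:=\cN_\cB\cap\cN_\cB^*,\\
\cO_\cB&:=\{X\in\cB\mid [X,\cD_\cB]\subseteq\cD_\cB\}, &
\cR_\cB&:=\cO_\cB/\cD_\cB .
\end{align*}
A state $\omega$ of $\cB$ is a {\bf Dirac state} for $\cC$ if $\omega(C^*C)=0$
for all $C\in\cC$. Two constraint sets in $\cA$ are {\bf equivalent}, written
$\cC_1\sim\cC_2$, if they have the same Dirac states on $\cA$.
\end{defi}

That the quotient makes sense will be seen in a moment. For $\cB=\cA$ we omit
the subscripts.

From now on $\cF$ acts on the direct sum $\hu$ of the GNS--spaces of all its
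states. We use two standard properties of this faithful representation
(cf.~\cite[Chapter~3]{Mu}).
\begin{itemize}
\item[(U1)] {\it Every state of $\cA$ is a vector state in $\hu$}, because it
extends to a state of $\cF$.
\item[(U2)] {\it If a net in a norm--closed subspace $\cL\subseteq\cF$
converges strongly to an element $X\in\cF$, then $X\in\cL$.} Indeed, each
bounded functional on $\cF$ is a linear combination of states, hence is
strongly continuous, and the Hahn--Banach theorem applies.
\end{itemize}
For $\cS\subseteq\cF$, let $Q_\cS$ be the projection onto the {\bf null space}
$\{\psi\in\hu\mid\cS\psi=0\}$. A unit vector gives a Dirac state exactly when
it lies in the null space of the constraints. So by (U1), for constraint sets
in $\cA$,
\begin{equation}\label{equiv}
\cC_1\sim\cC_2\iff Q_{\cC_1}=Q_{\cC_2}.
\end{equation}

\begin{lem}\label{proj}
Put $Q:=Q_\cC$. For every $\cB$ as above,
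\[
\cD_\cB=\{X\in\cB\mid XQ=0=QX\},\qquad
\cO_\cB=\{X\in\cB\mid XQ=QX\}.
\]
If $\cC$ is first--class, then $Q\neq0$.
\end{lem}

The proof is in Sect.~6. Thus $\cO_\cB$ is a C*--algebra, and restriction to
the null space,
\[
\xi(X):=X\rest Q\hu ,
\]
is a unital *--homomorphism on it with kernel $\cD_\cB$. We identify $\cR_\cB$
with $\xi(\cO_\cB)$. Since $Q$ does not depend on $\cB$, for $\cC\subset\cA$ we
have
\begin{equation}\label{incl}
\cO=\cO_\cF\cap\cA,\qquad \cR=\xi(\cO)\subseteq\xi(\cO_\cF)=\cR_\cF .
\end{equation}

\section{Constraining a superselection structure}

Let $\{\cF,\cG\}$ be a Hilbert extension of $\cA$ and let $\cC\subset\cA$ be a
first--class constraint set. Each $\alpha_g$ fixes $\cC$, so it preserves
$\cN_\cF$, $\cD_\cF$ and $\cO_\cF$. Put $\beta_g:=\alpha_g\rest\cO_\cF$ and
$\cK:={\rm Ker}\,\beta$. We identify $\beta_\cG$ with the compact group
$\cG/\cK$, and $\widehat{\cG/\cK}$ with the set of $\gamma\in\widehat\cG$ which
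are trivial on $\cK$. There are two questions:
\begin{itemize}
\item[(I)] Which algebraic Hilbert spaces lie in $\cO_\cF$?
\item[(II)] Do their images under $\xi$ make $\cR_\cF$ a Hilbert extension of
$\cR$?
\end{itemize}

\subsection{The restriction step}

Question (I) is answered by \cite[Theorems~4.1(iii) and~4.2]{BG}. We insert a
middle condition (b), through which the proof in Sect.~6 runs.

\begin{teo}\label{crit}
Let $\cH,\cH'\subset\cF$ be $\cG$--invariant algebraic Hilbert spaces.
\begin{itemize}
\item[(i)] The following are equivalent:
\[
{\rm (a)}\ \ \cD\sim\rho_\cH(\cD),\qquad
{\rm (b)}\ \ \rho_\cH(Q)=Q,\qquad
{\rm (c)}\ \ \cH\subset\cO_\cF .
\]
\item[(ii)] Let $\cH,\cH'\subset\cO_\cF$. Then $\rho_\cH$ and $\rho_{\cH'}$
preserve $\cD$ and $\cO$. If $X\in\cA$ satisfies
$X\rho_\cH(A)=\rho_{\cH'}(A)X$ for all $A\in\cA$, then $X\in\cO$, and so $X$
is also an intertwiner of the restrictions to $\cO$.
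\end{itemize}
\end{teo}

\subsection{The superselection structure of the physical algebra}

We come to the main theorem, \cite[Theorem~4.17]{BG}.

\begin{teo}\label{main}
Let $\{\cF,\cG\}$ be a Hilbert extension of $\cA$ with first--class
constraints $\cC\subset\cA$. Suppose that $\cD\sim\rho_\gamma(\cD)$ for all
$\gamma\in\widehat{\cG/\cK}$. Then $\beta_\cG=\cG/\cK$ acts faithfully on
$\cR_\cF$, and $\{\cR_\cF,\beta_\cG\}$ is a Hilbert extension of $\cR$, with
algebraic Hilbert spaces $\xi(\cH_\gamma)$.
\end{teo}

\begin{proof}
Since $\beta_g$ preserves ${\rm Ker}\,\xi=\cD_\cF$, the maps
$\xi(X)\mapsto\xi(\beta_g(X))$ define a pointwise norm--continuous action of
$\cG/\cK$ on $\cR_\cF$.

Let $\gamma\in\widehat{\cG/\cK}$ and let $\{\Phi_j\}$ be an orthonormal basis
of $\cH_\gamma$. By Theorem~\ref{crit}(i) the $\Phi_j$ lie in $\cO_\cF$. Their
restrictions $\xi(\Phi_j)$ satisfy (\ref{cuntz}) on the nonzero space $Q\hu$,
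and transform by the same matrices as the $\Phi_j$. So $\xi(\cH_\gamma)$ is an
invariant algebraic Hilbert space carrying $\gamma$. The irreducible
representations of a compact group separate its points, hence the action is
faithful.

Finally, $\cR$ is fixed pointwise. Conversely, if $X\in\cO_\cF$ and $\xi(X)$ is
fixed, then averaging with the normalised Haar measure and using (\ref{incl})
gives
\[
\xi(X)=\xi\Big(\int_\cG\alpha_g(X)\,dg\Big)\in\xi(\cO_\cF\cap\cA)=\cR .
\qedhere
\]
\end{proof}

\begin{rem}
Theorem~\ref{crit}(i) and (\ref{incl}) also give \cite[Corollary~4.3]{BG}:
$\{\cO_\cF,\beta_\cG\}$ is a Hilbert extension of $\cO$ if and only if the
$\cH_\gamma$ can be chosen so that the hypothesis of Theorem~\ref{main} holds.
If $\cD\sim\rho_\gamma(\cD)$ for every $\gamma\in\widehat\cG$, then $\cK$ acts
trivially on every $\cH_\gamma$, so $\cK$ is trivial and the whole group
survives.
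\end{rem}

\section{Example}

A Hilbert extension is {\bf minimal} if $\cA'\cap\cF$ is the centre of $\cA$.
Whether this property passes to $\cR\subseteq\cR_\cF$ is raised in
\cite[Sect.~4.5]{BG}. Calculating with $Q$ shows that it need not. The model
is Kitaev's chain with an unpaired Majorana fermion \cite{Ki}. Nothing in this
section is used in the proofs.

Let $\cF$ be the CAR algebra, generated by anticommuting selfadjoint unitaries
$c_0,c_1,\dots$. The ordered monomials $c_I$, for finite index sets $I$, span a
dense subspace and are orthonormal for the faithful trace $\tau$. Let
$\cG=\mathbb Z_2$ act by $c_j\mapsto-c_j$. Then $\cA$ is the closed span of
the even monomials, and the spaces $\CC\un$ and $\CC c_0$ make $\cF$ a Hilbert
extension of it.

Note that $c_jc_k$ anticommutes with $c_I$ whenever exactly one of $j,k$ is in
$I$. Such a pair exists for every $I\neq\emptyset$, so any $X\in\cA'\cap\cF$
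has $\tau(c_I^*X)=-\tau(c_I^*X)=0$ for these $I$. Hence
$\cA'\cap\cF=\CC\un$, and the extension is minimal.

Take the commuting selfadjoint unitaries $U_k:=ic_{2k-1}c_{2k}\in\cA$, and put
$\cC:=\{U_k-\un\mid k\geq1\}$. A polynomial $Y$ in $\cC$ without constant term
is annihilated by the projection $\prod_{k\leq n}\frac12(\un+U_k)$ for large
$n$. This projection has trace $2^{-n}\neq0$, so $\|\un-Y\|\geq1$ and $\cC$ is
first--class. As $c_0$ commutes with $\cC$, it commutes with $Q$. Therefore
Theorem~\ref{main} applies, with $\cK$ trivial.

Now $U_kQ=Q=QU_k$. If $I$ contains exactly one member of some pair
$\{2k-1,2k\}$, then $c_I$ anticommutes with $U_k$, and $Qc_IQ=0$. Otherwise
$c_I$ is a multiple of a product of $U_k$'s, times $c_0$ if $|I|$ is odd. Thus
$Q\cA Q=\CC Q$ and $Q\cF Q=\CC Q+\CC c_0Q$. The unitary $\xi(c_0)$ is odd,
hence not a scalar, and so
\[
\cR\cong\CC,\qquad \cR'\cap\cR_\cF=\cR_\cF\cong\CC^2 .
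\]
The constrained extension is not minimal, although $\cR$ is simple.

\section{Proofs}

Let $(E_\lambda)$ be an approximate identity of ${\rm C}^*(\cC)$. It
annihilates $Q\hu$, and $E_\lambda C\psi\to C\psi$ for $C\in\cC$ and
$\psi\in\hu$. Since $\cC=\cC^*$, the vectors $C\psi$ span a dense subspace of
$(\un-Q)\hu$. Hence
\begin{equation}\label{limit}
E_\lambda\to\un-Q\quad\hbox{strongly.}
\end{equation}

\subsection*{Proof of Lemma~\ref{proj}}

Clearly $\cN_\cB Q=0$. Conversely, let $X\in\cB$ with $XQ=0$. The elements
$XE_\lambda$ lie in $\cN_\cB$ and converge strongly to $X$ by (\ref{limit}), so
$X\in\cN_\cB$ by (U2). Thus $\cN_\cB=\{X\in\cB\mid XQ=0\}$, which gives the
formula for $\cD_\cB$. In the same way, $Q=0$ would give
$\un=\lim E_\lambda\in{\rm C}^*(\cC)$.

If $X\in\cB$ commutes with $Q$ and $D\in\cD_\cB$, then $Q$ annihilates $[X,D]$
on both sides, so $X\in\cO_\cB$. Conversely, let $X\in\cO_\cB$. For
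$C\in\cC\subseteq\cD_\cB$ we have $CXQ=[C,X]Q=0$, so $X$ preserves the null
space $Q\hu$. So does $X^*$, which lies in $\cO_\cB$ because
$\cD_\cB=\cD_\cB^*$. Hence $XQ=QX$. \qed

\subsection*{Proof of Theorem~\ref{crit}}

{\bf (i)} Write $\rho:=\rho_\cH$ and let $\{\Phi_j\}$ be an orthonormal basis
of $\cH$. By (\ref{cuntz}), every bounded operator $X$ on $\hu$ satisfies
\begin{equation}\label{null}
\rho(X)\psi=0\iff X\Phi_j^*\psi=0\ \hbox{ for all }j .
\end{equation}
Since $\cC\subseteq\cD$ and $\cD Q=0$, the set $\cD$ has the same null space as
$\un-Q$. By (\ref{null}), $\rho(\cD)$ then has the same null space as
$\un-\rho(Q)$. That is, $Q_\cD=Q$ and $Q_{\rho(\cD)}=\rho(Q)$, so
(a)$\iff$(b) by (\ref{equiv}).

If $\rho(Q)=Q$, then $\Phi_jQ=\rho(Q)\Phi_j=Q\Phi_j$. If all $\Phi_j$ commute
with $Q$, then $\rho(Q)=Q\sum_j\Phi_j\Phi_j^*=Q$. By Lemma~\ref{proj} this is
(b)$\iff$(c).

\medskip\noindent
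{\bf (ii)} By (b) we have $\rho(A)Q=\rho(AQ)$ and $Q\rho(A)=\rho(QA)$ for
$A\in\cA$. So $\rho$ preserves $\cD$ and $\cO$ by Lemma~\ref{proj}, and the
same holds for $\rho_{\cH'}$. Taking the strong limit in
$X\rho_\cH(\un-E_\lambda)=\rho_{\cH'}(\un-E_\lambda)X$ and using (b) gives
$XQ=QX$, i.e.\ $X\in\cO$. \qed

\begin{thebibliography}{99}

\bibitem{Ak} C.A. Akemann, {\em The general Stone--Weierstrass problem},
J. Funct. Anal. {\bf 4} (1969), 277--294.

\bibitem{BG} H. Baumg\"artel and H. Grundling, {\em Superselection in the
presence of constraints}, J. Math. Phys. {\bf 46} (2005), 082303. Statement
numbers refer to arXiv:math-ph/0405038.

\bibitem{BL} H. Baumg\"artel and F. Lled\'o, {\em Duality of compact groups and
Hilbert C*--systems for C*--algebras with a nontrivial center},
arXiv:math/0311170.

\bibitem{BJKW} O. Bratteli, P.E.T. Jorgensen, A. Kishimoto and R.F. Werner,
{\em Pure states on $\mathcal O_d$}, J. Operator Theory {\bf 43} (2000),
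97--143.

\bibitem{DR} S. Doplicher and J.E. Roberts, {\em A new duality theory for
compact groups}, Invent. Math. {\bf 98} (1989), 157--218.

\bibitem{GH} H. Grundling and C.A. Hurst, {\em Algebraic quantization of
systems with a gauge degeneracy}, Commun. Math. Phys. {\bf 98} (1985),
369--390.

\bibitem{GL} H. Grundling and F. Lled\'o, {\em Local quantum constraints},
Rev. Math. Phys. {\bf 12} (2000), 1159--1218; arXiv:math-ph/9812022.

\bibitem{Ki} A.Yu. Kitaev, {\em Unpaired Majorana fermions in quantum wires},
Phys.--Usp. {\bf 44} (2001), suppl., 131--136.

\bibitem{KRS} S. Knappe, G. Rudolph and M. Schmidt, {\em Stratified structure
of the observable algebra of Hamiltonian lattice gauge theory},
arXiv:1909.10921.

\bibitem{Mu} G.J. Murphy, {\em C*--Algebras and Operator Theory}, Academic
Press, Boston, 1990.

\bibitem{Pi} C. Pinzari, {\em Embedding ergodic actions of compact quantum
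groups on C*--algebras into quotient spaces}, arXiv:math/0604308.

\end{thebibliography}

\end{document}
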